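# Smooth extension of biholomorphic maps across boundaries of small winding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb C^n$ be a smoothly bounded domain carrying a holomorphic vector field whose complex normal component has argument less than $\pi/(4n+8)$. We prove that every biholomorphic map of $\Omega$ onto an arbitrary smoothly bounded domain extends to a diffeomorphism of the closures. Neither domain is assumed to be pseudoconvex, to be of finite type, or to satisfy Condition R. In particular, both boundaries may contain complex hypersurfaces along which the normal rotates. For angles up to $\pi/4$, we show that a single Sobolev estimate for the Bergman projection of $\Omega$ gives the same conclusion. The main new ingredient is a Hopf lemma whose exponent does not depend on the target.

## 1. Introduction

### 1.1. Overview

Kossovskiy and Lamel showed that the regularity of a CR-diffeomorphism can break down along a complex hypersurface contained in its source [KL1]. They went on to study what regularity remains there [KL2]; see also [KLS]. These works concern real-analytic hypersurfaces and maps already known to be smooth. The global problem behind them starts with no boundary regularity at all:

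*Does every biholomorphic map between smoothly bounded domains in $\mathbb C^n$ extend smoothly to the boundary?*

Fefferman [F] proved this for strictly pseudoconvex domains. Bell and Ligocka [BL] proved it when both domains satisfy Condition R, that is, when their Bergman projections preserve smoothness up to the boundary. For two pseudoconvex domains, Condition R on one side is enough [B]. The condition holds for domains with transverse symmetries [Ba1], and for pseudoconvex domains having vector fields which are normal to *arbitrarily* good approximation [BS]. Recently Edigarian [E] proved holomorphic extension for all bounded domains with real-analytic boundary. Such boundaries contain no complex curves.

Condition R fails in general, both for non-pseudoconvex domains [Ba2] and for pseudoconvex worm domains [Ba3, C]. On a worm, the failure is caused by the rotation of the normal along a complex curve in the boundary. In this paper we allow a fixed amount of such rotation on one boundary, and impose nothing on the other.

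### 1.2. The extension theorem

Throughout, $\Omega,\Omega'\subset\mathbb C^n$, $n\ge2$, are bounded domains with $C^\infty$ boundary. Their defining functions $r,r'$ are taken *positive* inside.

**Definition 1.1.** Let $0<\theta<\pi/2$. We say that $\Omega$ has *winding at most $\theta$* if there is a holomorphic vector field $Z=\sum Z_j\,\partial/\partial z_j$ near $\overline\Omega$ such that $Zr\neq0$ and $|\arg Zr|\le\theta$ on $\partial\Omega$.

**Theorem 1.** *Let $\Omega$ have winding at most $\theta<\dfrac{\pi}{4n+8}$, and let $\Omega'$ be arbitrary. Then every biholomorphic map $F:\Omega\to\Omega'$ extends to a $C^\infty$ diffeomorphism $\overline\Omega\to\overline{\Omega'}$.*

Taking the radial field, we obtain

**Corollary 1.2.** *The conclusion holds if the outer normal $\nu$ of $\Omega$ satisfies $\sum z_j\bar\nu_j\ne0$ and $|\arg\sum z_j\bar\nu_j|<\pi/(4n+8)$ on $\partial\Omega$.*

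**Remark 1.3.** The hypothesis does not involve the Levi form. For example, let $\varphi$ be smooth and convex, zero on $[0,1]$ and positive on $(1,\infty)$. Let $h$ be any real function in $C_0^\infty(\mathbb C^{n-1})$. For small $\epsilon$, Corollary 1.2 applies to
$$\{|w|^2+\varphi(|z|^2)+\epsilon h(z)\operatorname{Im}w<1\}.$$
The boundary contains $\{w=1,\ |z|<1\}$, and along this complex hypersurface the normal rotates through the angle $\arctan(\epsilon h/2)$. Where $h$ is real-analytic, the boundary is a nonminimal hypersurface of the kind considered in [KL2].

### 1.3. Larger angles

Write $u=\det F'$. Theorem 1 will be deduced from the following criterion.

**Theorem 2.** *Let $\Omega$ have winding at most $\theta<\pi/4$, and let $m$ be an integer with*
$$m\,(1-4\theta/\pi)>n+1. \tag{1.1}$$
*Let $F:\Omega\to\Omega'$ be biholomorphic, and suppose that $Z^j(uF^\beta)\in L^2(\Omega)$ whenever $j\le m$ and $|\beta|\le m$. Then $F$ extends to a $C^\infty$ diffeomorphism of the closures.*

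**Corollary 1.4.** *Let $\Omega,\theta,m$ be as in Theorem 2. Suppose that the Bergman projection of $\Omega$ maps $W_0^M(\Omega)$ into $W^m(\Omega)$ for some $M$. Then every biholomorphic map of $\Omega$ onto a smoothly bounded domain extends to a diffeomorphism of the closures.*

**Remark 1.5.** We do not solve the problem of Section 1.1 in full. The bound on the angle comes from the method, and we have no reason to think it optimal.

### 1.4. Principal method

The proof has three stages.

1. A fixed angle gives finitely many $L^2$ derivatives of the functions $uF^\beta$ (Section 3). This combines Bell's lemma [B] with the vector field method of [Ba1, BS]. It does not yet give continuity of $F$, since $u$ could vanish to high order.

2. We push $Z$ forward to $\Omega'$ and apply the reflection principle to its normal component on complex slices. This gives a Hopf lemma with an exponent depending only on $\theta$, and then Hölder continuity of $F$ (Section 4). The argument is related to the conormal lifts of stationary discs used by Lempert [L] and Tumanov [T].

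3. The map $F$ itself then provides a holomorphic multiplier which removes the winding along any one of its boundary fibers. Multiplication by exponentials of $F$ concentrates a possible singularity on such a fiber, where it cannot exist (Section 5). We express this with a defect measure, in the spirit of [G].

The final division by $u$ is a simple case of the division theorem of [BC, DF].

## 2. Preliminaries

From now on $\Omega$ has winding at most $\theta<\pi/4$, the map $F:\Omega\to\Omega'$ is biholomorphic, and $G=F^{-1}$. We write $\delta,\delta'$ for the boundary distances and put $\kappa=2\theta/\pi<1/2$. We fix a smooth function $\vartheta:\overline\Omega\to[-\theta,\theta]$ equal to $\arg Zr$ on $\partial\Omega$, and set $\phi=e^{2i\vartheta}$.

### 2.1. The flow and its resolvents

Let $\tau_\zeta$ be the flow of $Z$. Since $r(\tau_\zeta z)=r(z)+2\operatorname{Re}(\zeta\, Zr(z))+O(|\zeta|^2)$, the flow is defined on $\overline\Omega$ for all $\zeta$ with $|\arg\zeta|\le\pi/4$. For $\zeta\ne0$ in this sector it maps $\overline\Omega$ into $\Omega$, and
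$$\delta(\tau_\zeta z)\ge c\min(|\zeta|,1). \tag{2.1}$$

Let $H$ be the Bergman space of $\Omega$. The operators $T_\zeta k=k\circ\tau_\zeta$ are strongly continuous on $H$, with $\|T_\zeta\|\le e^{C|\zeta|}$. Put
$$D^j=\{k\in H: Z^ik\in H \text{ for } i\le j\},\qquad \|k\|_j=\sum_{i\le j}\|Z^ik\|.$$
For $k\in D^j$, the functions $T_sk$ are holomorphic near $\overline\Omega$ and tend to $k$ in $D^j$ as $s\downarrow0$.

By (2.1) and Cauchy's estimates, $\|T_sv\|_{C^l(\overline\Omega)}\lesssim s^{-n-l}\|v\|$ for $v\in H$ and $s\le1$. Taylor's formula
$$k=\sum_{i<j}\frac{(-1)^i}{i!}T_1Z^ik+\frac{(-1)^j}{(j-1)!}\int_0^1s^{j-1}T_sZ^jk\,ds$$
therefore gives
$$D^j\subset C^{j-n-1}(\overline\Omega)\qquad(j>n). \tag{2.2}$$

Let $\varepsilon>0$ be small. For $f$ holomorphic in $\Omega$, we denote by $S_\pm f$ the solution $v\in H$ of $(1\mp i\varepsilon Z)v=f$, when one exists. It is unique. Indeed, put $\lambda_\pm=\mp i/\varepsilon$. A solution of the homogeneous equation satisfies $T_\zeta v=e^{\lambda_\pm\zeta}v$, and on the ray $\arg\zeta=\pm\pi/4$ this contradicts the bound on $\|T_\zeta\|$ unless $v=0$.

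For $f\in H$, and more generally whenever the integral converges absolutely in $H$,
$$S_\pm f=\lambda_\pm\int_{\arg\zeta=\pm\pi/4}e^{-\lambda_\pm\zeta}\,T_\zeta f\,d\zeta. \tag{2.3}$$
Consequently $S_\pm$ and $\varepsilon ZS_\pm$ are uniformly bounded on $H$, and $S_\pm\to I$ strongly as $\varepsilon\to0$. Also $S_\pm$ maps $D^j$ into $D^{j+1}$ and commutes with $Z$ on $D^1$.

**Lemma 2.1.** *Let $p$ be bounded and holomorphic, with $|Zp|\lesssim\delta^{\alpha-1}$ for some $0<\alpha<1$. If $S_\pm f$ exists, then so does $S_\pm(pf)$, and*
$$\|S_\pm(pf)-pS_\pm f\|\lesssim\varepsilon^\alpha\|S_\pm f\|.$$

*Proof.* Put $v=S_\pm f$. Then $(1\mp i\varepsilon Z)(pv)=pf\mp i\varepsilon(Zp)v$. By (2.1), $\|T_\zeta((Zp)v)\|\lesssim|\zeta|^{\alpha-1}e^{C|\zeta|}\|v\|$. So (2.3) gives $\|S_\pm((Zp)v)\|\lesssim\varepsilon^{\alpha-1}\|v\|$. ∎

### 2.2. Almost holomorphic functions

Let $\Pi=\{\zeta=x+is:|x|<a,\ 0<s<a\}$. We call $f\in C^1(\Pi)$ *tempered* if $|f|\le Cs^{-N}$ for some $N$, and $|\bar\partial f|\le C_Ms^M$ for all $M$. Products of tempered functions are tempered.

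A tempered function has a distributional boundary value $f^*$. If $\tilde\chi$ is an almost holomorphic extension of $\chi\in C_0^\infty(-a,a)$, supported in $\{|x|<a,\ s<a/2\}$, then
$$\langle f^*,\chi\rangle=2i\iint_\Pi\bar\partial(\tilde\chi f)\,dx\,ds. \tag{2.4}$$
In the next lemma, all bounds depend only on $N,C,C_M$ and the compact interval considered.

**Lemma 2.2.** *(i) If $f^*$ is real, then it is smooth, with bounds for all derivatives on compact subintervals.*

*(ii) If $\chi=1$ near a compact interval, then over that interval $f=\mathcal P[\chi f^*]+O(s)$ for small $s$, where $\mathcal P$ is the Poisson integral.*

*Proof.* Apply (2.4) with $\tilde\chi e^{i\omega\zeta}$ in place of $\tilde\chi$. This gives $\langle f^*,\chi e^{i\omega x}\rangle=O(\omega^{-\infty})$ as $\omega\to+\infty$. If $f^*$ and $\chi$ are real, the same holds as $\omega\to-\infty$. This proves (i).

For (ii), write the Cauchy–Pompeiu formula for $\tilde\chi f$ at $\zeta$ and at $\bar\zeta$, and subtract. The boundary term is $\mathcal P[\chi f^*]$. The area term is at most a constant times
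$$s\iint\frac{|\bar\partial(\tilde\chi f)(\zeta')|}{|\zeta'-\zeta|\,|\zeta'-\bar\zeta|}\,dx'ds'.$$
This is $O(s)$, because $|\bar\partial(\tilde\chi f)(\zeta')|\lesssim s'\le|\zeta'-\bar\zeta|$. ∎

## 3. Regularity of finite order

### 3.1. An upper bound for the boundary distance

The averaging device in the next proof is that of [E, Lemma 2.1].

**Lemma 3.1.** $\delta'(F(z))\lesssim\delta(z)^{1/3}$.

*Proof.* Let $y=F(z)$, and assume that $t=\delta'(y)$ is small. Write $y=p+t\nu$, where $p\in\partial\Omega'$ and $\nu$ is the inner unit normal at $p$. Fix $\rho>0$ such that $\Omega'$ has interior tangent balls of radius $2\rho$. On the closed disc $\Delta=\{|w-\rho|\le\rho\}$ put
$$\psi(w)=G\big(p+(t/2+w)\nu\big),\qquad \eta(w)=c_0\,(t^2/4-w^2).$$
Then $\psi(t/2)=z$ and $\eta(t/2)=0$.

On a fixed arc of $\partial\Delta$ around $0$, we have $|\arg\eta|\le\pi/4$ and $|\eta|\ge c_0t^2/4$. On the rest of $\partial\Delta$, the values of $\psi$ lie in a fixed compact subset of $\Omega$. So if $c_0$ is small, then for all $w\in\partial\Delta$,
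$$\tau_{s\eta(w)}\psi(w)\in\Omega\quad(0\le s\le1),\qquad \delta(\tau_{\eta(w)}\psi(w))\ge R:=ct^2.$$

Let $\omega$ be the harmonic measure of $\Delta$ at $t/2$, and put
$$f(s,a)=\int_{\partial\Delta}F\big(\tau_{s\eta(w)}\psi(w)+a\big)\,d\omega(w).$$
This function is holomorphic near $[0,1]\times\{0\}$. For $(s,a)$ near $(0,0)$, the integrand is holomorphic in $w\in\Delta$, so $f(s,a)=F(z+a)$. By continuation in $s$, we have $f(1,a)=F(z+a)$ for small $a$. Moreover, $f(1,\cdot)$ is holomorphic on $\{|a|<R\}$ and bounded there by $\sup|F|$.

If $\delta(z)\ge R/2$, we are done. Otherwise $f(1,\cdot)$ extends $F$ to the boundary point nearest to $z$, and its value there lies in $\partial\Omega'$. Cauchy's estimate then gives $t\lesssim\delta(z)/R$. ∎

For an entire function $g$, put $h_g=u\cdot g(F)\in H$.

**Lemma 3.2.** *Let $b$ be holomorphic near $\overline\Omega$, and let $i\ge0$. Then $|\langle bZ^ik,h_g\rangle|\le C\|k\|$ for all $k$ holomorphic near $\overline\Omega$.*

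*Proof.* We use Bell's lemma [B], which holds on every smoothly bounded domain. It says that for each $M$, the function $g$ is the Bergman projection in $\Omega'$ of some $\psi_M\in C^\infty(\overline{\Omega'})$ vanishing to order $M$ on $\partial\Omega'$. Changing variables, we get
$$\langle a,h_g\rangle=\langle a,u\,\psi_M(F)\rangle\qquad(a\in H). \tag{3.1}$$
Take $M=3i$. Lemma 3.1 gives $|\langle a,h_g\rangle|\lesssim\|\delta^ia\|$. Finally, $\|\delta^iZ^ik\|\lesssim\|k\|$ by Cauchy's estimates. ∎

### 3.2. The basic inequality

When $S_\pm v$ exist, we write $Q_\varepsilon(v)=(|S_+v|^2+|S_-v|^2)^{1/2}$. This is a function on $\Omega$.

**Proposition 3.3.** *Let $j\ge1$, let $h=h_g\in D^{j-1}$, and let $b$ be holomorphic near $\overline\Omega$. Put $v=Z^jh$ and $k=S_+S_-h$. Then $S_\pm v$ exist, they tend to $v$ locally uniformly as $\varepsilon\to0$, and*
$$Q_\varepsilon(v)^2=2\big(|Z^jk|^2+\varepsilon^2|Z^{j+1}k|^2\big).$$
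*Moreover, with $C$ independent of $\varepsilon$,*
$$\left|\int_\Omega b\phi^j|Z^jk|^2+\varepsilon^2\int_\Omega b\phi^{j-1}|Z^{j+1}k|^2\right|\le C\big(1+\|Q_\varepsilon(v)\|\big). \tag{3.2}$$

*Proof.* We have $k\in D^{j+1}$ and $h=k+\varepsilon^2Z^2k$. Hence
$$S_\pm v=Z^j(1\pm i\varepsilon Z)k=ZS_\pm Z^{j-1}h,$$
which gives the first assertions.

The field $Z-\phi\bar Z$ is tangent to $\partial\Omega$. Let $\chi\in C^\infty(\overline\Omega)$, let $k_1$ be holomorphic near $\overline\Omega$, and let $k_2\in D^1$. Integration by parts gives
$$\int\chi\,Zk_1\,\overline{k_2}=\int\chi\phi\,k_1\overline{Zk_2}+\int\chi_1k_1\overline{k_2},$$
where $\chi_1$ is smooth and depends only on $\chi$. Applying this repeatedly, we obtain
$$\langle bZ^{2j}k_1,k\rangle=\int b\phi^jZ^jk_1\overline{Z^jk}+O(\|k_1\|_j\|k\|_{j-1}),$$
$$\langle bZ^{2j}k_1,Z^2k\rangle=\int b\phi^{j-1}Z^{j+1}k_1\overline{Z^{j+1}k}+O(\|k_1\|_{j+1}\|k\|_j).$$

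Add $\varepsilon^2$ times the second identity to the first. The left side becomes $\langle bZ^{2j}k_1,h\rangle$, which is $O(\|k_1\|)$ by Lemma 3.2. Now take $k_1=T_sk$ and let $s\to0$. Since $\|k\|_{j-1}+\varepsilon\|k\|_j\lesssim\|h\|_{j-1}$, we obtain (3.2). ∎

**Corollary 3.4.** *If $2m\theta<\pi/2$, then $h_g\in D^m$ for every entire $g$.*

*Proof.* Argue by induction on $j\le m$, taking $b=1$. The real parts of $\phi^j$ and $\phi^{j-1}$ are at least $\cos2m\theta>0$. So (3.2) bounds $\|Q_\varepsilon(Z^jh_g)\|$ independently of $\varepsilon$. Fatou's lemma gives $Z^jh_g\in H$. ∎

We shall also use the following identity. For $f$ holomorphic in $\Omega$ and $g$ entire, Taylor's formula for $g$ at $F(z)$ gives
$$Z^j\big(f\,g(F)\big)(z)=\sum_{|\beta|\le j}\frac{(\partial^\beta g)(F(z))}{\beta!}\,Z^j\big[f\,(F-F(z))^\beta\big](z). \tag{3.3}$$
After expansion, the right side is a combination of the functions $Z^j(fF^\beta)$, $|\beta|\le j$. Its coefficients are entire functions of $F$ that do not depend on $f$.

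## 4. The Hopf lemma

In this section and the next, we assume the hypotheses of Theorem 2. By (3.3), $h_g\in D^m$ for all entire $g$. Put
$$\gamma=\frac{n+1}{2m},\qquad A=\frac1{1-\kappa},\qquad \alpha=1-A\gamma.$$
Condition (1.1) says that $\gamma<\frac12-\kappa$. It implies
$$1<A<2\alpha<2. \tag{4.1}$$
It also implies $m\ge n+2$. So by (2.2), the functions $u$ and $uF_i$ lie in $C^1(\overline\Omega)$. In particular, $u\nabla F$ is bounded.

Let $V=F_*Z$, which is a holomorphic vector field on $\Omega'$. The function
$$u\,(ZF_i)^m=\frac1{m!}Z^m\big[u\,(F_i-F_i(z))^m\big](z)$$
belongs to $L^2(\Omega)$. This says that $V\in L^{2m}(\Omega')$. A point at distance $t$ from $\partial\Omega'$ is the center of a polydisc in $\Omega'$ with one radius $ct$ and $n-1$ radii $c\sqrt t$. The mean value inequality on this polydisc gives
$$|V|\lesssim(\delta')^{-\gamma}. \tag{4.2}$$

### 4.1. Boundary values of normal components

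Let $\Sigma=\{z\in\partial\Omega:u(z)\neq0\}$. Near each point of $\Sigma$, the map $F=(uF)/u$ is a $C^1$ diffeomorphism between relatively open subsets of the closures. It is injective on $\Sigma$, because it is injective in $\Omega$. Put $\Sigma'=F(\Sigma)$.

On $\Sigma$ we have $d(r'\circ F)=\lambda\,dr$, with $0<\lambda\lesssim|\nabla F|$. Let $d\sigma=dS/|\nabla r|$ and $d\sigma'=dS/|\nabla r'|$. Then $F^*d\sigma'=|u|^2\lambda^{-1}d\sigma$, and hence
$$\int_{\Sigma'}(\lambda\circ G)^2\,d\sigma'=\int_\Sigma\lambda|u|^2\,d\sigma<\infty. \tag{4.3}$$

For a field $W$ of type $(1,0)$, we write $\operatorname{div}W=\sum\partial W_j/\partial y_j$.

**Lemma 4.1.** *Let $X$ be a holomorphic vector field near $\overline\Omega$, and let $W=F_*X$. Then $W$ and $\operatorname{div}W$ are integrable on $\Omega'$, and for $\chi\in C^\infty(\overline{\Omega'})$,*
$$-\int_{\Omega'}\operatorname{div}(\chi W)=\int_{\Sigma'}\chi\cdot(\lambda\,Xr)\circ G\;d\sigma'.$$

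*Proof.* We have $|u|^2\cdot\operatorname{div}(\chi W)\circ F=\operatorname{div}\big(|u|^2\chi(F)X\big)$. The function $|u|^2\chi(F)$ is Lipschitz, because $\nabla u$ and $u\nabla F$ are bounded. It vanishes on $\partial\Omega\setminus\Sigma$. Apply the divergence theorem in $\Omega$, and change variables on $\Sigma$. The same formula with $\chi=1$ shows that $\operatorname{div}W$ is integrable. The field $W$ is bounded by $C|\nabla F|\circ G$, so it is integrable too. ∎

Thus the distributional boundary value of $Wr'$ is its classical value on $\Sigma'$, extended by zero. No singular part appears on $\partial\Omega'\setminus\Sigma'$.

### 4.2. Reflection on complex slices

**Proposition 4.2.** *Near $\partial\Omega'$ we have $\operatorname{Re}Vr'\ge c\,(\delta')^\kappa$. Consequently,*
$$\delta'(F(z))\ge c\,\delta(z)^A. \tag{4.4}$$

*Proof.* **Step 1: slices.** Choose linear coordinates $y=(y',y_n)$ in which $\Omega'$ is locally $\{\operatorname{Im}y_n>\varphi(y',\operatorname{Re}y_n)\}$. Fix $y'$. Extend the curve $x\mapsto(y',x+i\varphi(y',x))$ to an almost holomorphic map $\Psi(x+is)$ on $\Pi$, with values in the slice $\{y'=\text{const}\}$. For small $a$ we have $\delta'\circ\Psi\approx s$. Let $c_j$ be an almost holomorphic extension of $(\partial r'/\partial y_j)(\Psi(x))$. All constants below are uniform in $y'$.

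For $W$ as in Lemma 4.1, put $f_W=\sum_jc_j\,W_j\circ\Psi$. This function is tempered, because $|W|\lesssim(\delta\circ G)^{-1}\lesssim(\delta')^{-3}$ by Lemma 3.1.

To find $f_W^*$, replace $W$ by its translate $W(y',y_n+i\epsilon)$, which is smooth up to the boundary, and let $\epsilon\to0$. The right side of (2.4) converges by dominated convergence. For $\chi$ supported in the chart, the integral $\int\operatorname{div}(\chi W)$ converges by continuity of translations in $L^1$. Hence Lemma 4.1, (4.3) and Fubini's theorem show that, for almost every $y'$,
$$f_W^*=\mathbf 1_{\Sigma'}\cdot(\lambda\,Xr)\circ G\in L^2_{\rm loc}.$$

We fix such a $y'$ for the fields $X=Z$ and $X=\partial/\partial z_i$, $1\le i\le n$. Denote the corresponding functions $f_W$ by $q$ and $\xi_i$. Then
$$|\arg q^*|\le\theta\ \text{ where }q^*\ne0,\qquad |\xi^*|\lesssim|q^*|. \tag{4.5}$$
By the chain rule, $\sum_i\xi_i\cdot(\partial G_i/\partial y_n)\circ\Psi=c_n$. Since $|c_n|\ge c$ and $|\nabla G|\lesssim1/\delta'$, we get
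$$|\xi(x+is)|\ge cs. \tag{4.6}$$

**Step 2: factorization.** After shrinking $a$, we may assume that $q^*,\xi^*\in L^2(-a,a)$. Set $\arg q^*=0$ where $q^*=0$, and define
$$E(\zeta)=\exp\left(\frac1\pi\int_{-a}^a\frac{\arg q^*(x')}{x'-\zeta}\,dx'\right).$$
Then $\arg E$ is the Poisson integral of $\arg q^*$, and
$$|\arg E|\le\theta,\qquad |E|^{\pm1}\lesssim s^{-\kappa}.$$
Since $\theta<\pi/4$, Zygmund's theorem on functions of bounded argument shows that $E^{\pm1}$ converge to their boundary values in $L^2_{\rm loc}$. By Lemma 2.2(ii), so do $q$ and $\xi$.

Therefore the tempered function $\Lambda=q/E$ has boundary value $\Lambda^*=q^*/E^*\ge0$. By Lemma 2.2(i), $\Lambda^*$ is smooth, with uniform bounds on compact subintervals.

**Step 3: $\Lambda^*$ is bounded below.** Let $|x_0|\le a/4$, and suppose that $\Lambda^*(x_0)\le\eta^2$ with $\eta>0$ small. A nonnegative function with bounded second derivative has first derivative bounded by a constant times its square root. Hence
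$$\Lambda^*(x)\lesssim\eta^2+|x-x_0|^2\qquad(|x|\le3a/4).$$
The vector function
$$\frac{\xi(\zeta)}{E(\zeta)\,(\zeta-x_0+i\eta)^2}$$
is tempered uniformly in $\eta$. By (4.5), its boundary value is uniformly bounded on $|x|\le3a/4$. By Lemma 2.2(ii), the function is uniformly bounded at $\zeta=x_0+i\eta$. Together with (4.6), this gives
$$c\eta\le|\xi(x_0+i\eta)|\lesssim\eta^{2-\kappa}.$$
Since $\kappa<1$, the number $\eta$ is bounded below. Thus $\Lambda^*\ge c>0$ on $|x|\le a/4$.

**Step 4: conclusion.** Lemma 2.2(ii) gives $q=E\cdot(\Lambda^*(x)+O(s))$. So $\operatorname{Re}q\ge cs^\kappa$ for $|x|\le a/4$ and small $s$. By (4.2),
$$(Vr')\circ\Psi=q+O(s^{1-\gamma}),$$
and $1-\gamma>\kappa$. This proves the first assertion on almost every slice. By continuity and compactness, it holds near all of $\partial\Omega'$.

For $p\in\partial\Omega$ and small $s>0$, the function $t(s)=r'(F(\tau_sp))$ therefore satisfies $dt/ds\ge ct^\kappa$. Hence $t(s)\ge cs^A$. Every point near the boundary has the form $\tau_sp$ with $s\approx\delta$, so (4.4) follows. ∎

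By (4.2) and (4.4),
$$|ZF|\lesssim\delta^{\alpha-1},\qquad |F\circ\tau_s-F|\lesssim s^\alpha. \tag{4.7}$$
In particular, $F$ extends continuously to $\overline\Omega$.

### 4.3. Removing the winding along a fiber

**Proposition 4.3.** *Let $p'\in\partial\Omega'$, let $K=F^{-1}(p')\subset\partial\Omega$, and let $j\ge1$. There is a function $b$, holomorphic near $\overline\Omega$, such that $\operatorname{Re}(b\phi^j)>0$ and $\operatorname{Re}(b\phi^{j-1})>0$ on $K$.*

*Proof.* Put $\ell(y)=\sum_i(\partial r'/\partial y_i)(p')\,(y_i-p_i')$, so that
$$r'=2\operatorname{Re}\ell+O(|y-p'|^2).$$
All estimates below are uniform in $p\in K$.

Let $\Delta$ be the disc of a small fixed radius which has $0$ on its boundary and inner normal $e^{-i\vartheta(p)}$ there. Then $r(\tau_\zeta p)\ge c\operatorname{dist}(\zeta,\partial\Delta)$ in $\Delta$, and $r(\tau_\zeta p)\lesssim|\zeta|^2$ on $\partial\Delta$. By (4.7), the map $\zeta\mapsto F(\tau_\zeta p)$ is $\alpha$-Hölder on $\overline\Delta$, and $r'(F(\tau_\zeta p))\lesssim|\zeta|^{2\alpha}$ on $\partial\Delta$. Hence the function $\psi(\zeta)=\ell(F(\tau_\zeta p))$ satisfies $|\operatorname{Re}\psi|\lesssim|\zeta|^{2\alpha}$ on $\partial\Delta$.

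The Schwarz formula reads
$$\psi'(\zeta)=\frac1{\pi i}\int_{\partial\Delta}\frac{\operatorname{Re}\psi(w)}{(w-\zeta)^2}\,dw.$$
Since $1<2\alpha<2$, it gives, for small real $s>0$,
$$\psi'(s)=a(p)+O(s^{2\alpha-1}),\qquad a(p)=\frac1{\pi i}\int_{\partial\Delta}\operatorname{Re}\psi(w)\,\frac{dw}{w^2}.$$
On $\partial\Delta$, the form $dw/w^2$ is a real multiple of $ie^{i\vartheta(p)}|dw|$. So $a(p)$ is a real multiple of $e^{i\vartheta(p)}$.

By (4.4),
$$2s\operatorname{Re}a(p)=r'(F(\tau_sp))+O(s^{2\alpha})\ge cs^A-Cs^{2\alpha}.$$
Since $A<2\alpha$, one fixed small value of $s$ shows that $\operatorname{Re}a(p)\ge c>0$. Thus $\arg a(p)=\vartheta(p)$ and $|a(p)|\approx1$.

The function $f_s=T_sZ(\ell\circ F)$ is holomorphic near $\overline\Omega$. It tends to $a$ uniformly on $K$ as $s\to0$. Choose $s$ small, and choose a polynomial $P$ which approximates $w^{-2j}$ on a compact convex subset of the right half-plane containing $f_s(K)$. For $b=P(f_s)$, the argument of $b\phi^j$ on $K$ is then as close to $0$ as we wish. The argument of $b\phi^{j-1}$ differs from it by at most $2\theta<\pi/2$. ∎

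## 5. Smooth extension

### 5.1. Regularity of all orders

**Proposition 5.1.** *For every entire $g$, we have $h_g\in C^\infty(\overline\Omega)$.*

*Proof.* By (2.2), it suffices to show that $h_g\in D^j$ for all $j$ and $g$. Suppose that this holds for $j-1$ and fails for $j$. By (3.3), the vector
$$\mathbf v=\big(Z^j(uF^\beta)\big)_{|\beta|\le j}$$
is not square integrable. We define $Q_\varepsilon$ on vectors by summing the squares over the components.

**Step 1: the defect measure.** By Fatou's lemma, $n_\varepsilon=\|Q_\varepsilon(\mathbf v)\|\to\infty$ as $\varepsilon\to0$. Along a sequence $\varepsilon\to0$, the measures $n_\varepsilon^{-2}Q_\varepsilon(\mathbf v)^2\,dV$ converge weakly to a probability measure $\mu$ on $\overline\Omega$. This measure is supported on $\partial\Omega$, because $Q_\varepsilon(\mathbf v)$ is locally uniformly bounded in $\Omega$.

Choose a point $p'$ of maximal norm in the compact set $F(\operatorname{supp}\mu)$, and put $L(y)=\sum y_i\overline{p_i'}$. Then
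$$\operatorname{Re}L(y)\le|p'|^2-\tfrac12|y-p'|^2\qquad\text{for }y\in F(\operatorname{supp}\mu). \tag{5.1}$$
Take $b$ from Proposition 4.3. By compactness, there is $\eta>0$ such that $\operatorname{Re}(b\phi^j)$ and $\operatorname{Re}(b\phi^{j-1})$ are bounded below by a positive constant on
$$U=\{z\in\overline\Omega:|F(z)-p'|<\eta\}.$$

**Step 2: concentration.** For $N\ge1$, put
$$\mathbf v_N=\big(Z^j(e^{NL(F)}uF^\beta)\big)_{|\beta|\le j}.$$
Apply (3.2) to each function $e^{NL(F)}uF^\beta$, take real parts, and sum over $\beta$. We get
$$\int_UQ_\varepsilon(\mathbf v_N)^2\le C\int_{\Omega\setminus U}Q_\varepsilon(\mathbf v_N)^2+C_N\big(1+\|Q_\varepsilon(\mathbf v_N)\|\big), \tag{5.2}$$
where $C$ is independent of $N$ and $\varepsilon$.

Use (3.3) first with $f=u$, and then with $f=e^{NL(F)}u$. This gives
$$\mathbf v_N=e^{NL(F)}M_N(F)\,\mathbf v,\qquad \mathbf v=e^{-NL(F)}M_{-N}(F)\,\mathbf v_N,$$
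where $M_{\pm N}$ are polynomial matrices bounded by $CN^j$ on $\overline{\Omega'}$.

By (4.7), Lemma 2.1 applies to all coefficients in these identities. Therefore, for fixed $N$ and up to errors whose $L^2$ norm is $o(n_\varepsilon)$,
$$Q_\varepsilon(\mathbf v_N)\le CN^j|e^{NL(F)}|\,Q_\varepsilon(\mathbf v),\qquad |e^{NL(F)}|\,Q_\varepsilon(\mathbf v)\le CN^jQ_\varepsilon(\mathbf v_N).$$
Insert these bounds into (5.2), divide by $n_\varepsilon^2$, and let $\varepsilon\to0$. Since $U$ is relatively open in $\overline\Omega$, we obtain
$$\int_Ue^{2N\operatorname{Re}L(F)}\,d\mu\le CN^{4j}\int_{\overline\Omega\setminus U}e^{2N\operatorname{Re}L(F)}\,d\mu. \tag{5.3}$$

**Step 3: contradiction.** By (5.1), the right side of (5.3) is at most $CN^{4j}e^{2N|p'|^2-N\eta^2}$. The relatively open set
$$U\cap\{\operatorname{Re}L(F)>|p'|^2-\eta^2/4\}$$
meets $\operatorname{supp}\mu$, so it has positive measure. Hence the left side of (5.3) is at least $c\,e^{2N|p'|^2-N\eta^2/2}$. This is impossible for large $N$. ∎

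### 5.2. Proofs of the main results

*Proof of Theorem 2.* We first show that $F$ is smooth on $\overline\Omega$. Cauchy's estimate for $G$ and (4.4) give $|u|\ge c\,\delta^{nA}$.

Fix a component $F_i$, a point $z\in\Omega$ and a unit vector $X$. Write $f(s)=F_i(z+sX)=\sum f_ls^l$. We claim that $f_l=O(\delta(z)^{-\epsilon})$ for all $l$ and all $\epsilon>0$, uniformly in $z$ and $X$. This is clear for $l=0$. Assume it for all indices less than $l$, and consider
$$u(z+sX)\Big(f(s)-\sum_{\nu<l}f_\nu s^\nu\Big)^N.$$
The coefficient of $s^{lN}$ in this function is $u(z)f_l^N$. On the other hand, expanding the power expresses this coefficient through derivatives of the functions $uF_i^k$, $k\le N$, multiplied by polynomials in $f_0,\dots,f_{l-1}$. The derivatives are bounded by Proposition 5.1. Hence $u(z)f_l^N=O(\delta^{-1})$, and so $f_l=O(\delta^{-(nA+1)/N})$. Since $N$ is arbitrary, the claim follows.

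Thus every derivative of $F$ is $O(\delta^{-1/2})$. Integrating along normals gives $F\in C^\infty(\overline\Omega)$.

We now show that $dF$ is invertible on the boundary. Write $r'\circ F=\lambda r$ with $\lambda$ smooth. By (4.4) and $A<2$, we have $\lambda>0$ on $\partial\Omega$.

Suppose that $dF_p(X)=0$ for some $p\in\partial\Omega$ and some unit vector $X$. Put $z=\tau_sp$ and $y=F(z)$, where $s>0$ is small. Then $\delta'(y)\approx s$ and $dF_z(X)=O(s)$. The number $Z(r'\circ F)(z)$ tends to $\lambda(p)Zr(p)\neq0$. So there is $a=O(s)$ such that the vector
$$Y=dF_z\big(X+aZ(z)\big)=O(s)$$
is annihilated by $\partial r'(y)$. The disc of radius $c\sqrt s$ through $y$ in the direction $Y$ then lies in $\Omega'$. Cauchy's estimate for $G$ on this disc gives
$$|X+aZ(z)|\lesssim|Y|/\sqrt s\lesssim\sqrt s,$$
which is false for small $s$.

Hence $u\neq0$ on $\overline\Omega$, that is, $\Sigma=\partial\Omega$. As noted in Section 4.1, $F$ is then an injective local diffeomorphism of $\overline\Omega$ into $\overline{\Omega'}$. It is onto by compactness. ∎

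*Proof of Theorem 1.* Take $m=n+2$. The hypothesis says that $2m\theta<\pi/2$. So Corollary 3.4 gives $uF^\beta\in D^m$ for all $\beta$. Also $m(1-4\theta/\pi)>m-1=n+1$, so (1.1) holds. Theorem 2 applies. ∎

*Proof of Corollary 1.4.* By (3.1), the function $uF^\beta$ is the Bergman projection of $u\,\psi_{M'}(F)$, where $M'$ is arbitrary. For large $M'$, Lemma 3.1 and Cauchy's estimates show that $u\,\psi_{M'}(F)\in W_0^M(\Omega)$. Hence $uF^\beta\in W^m(\Omega)$, and Theorem 2 applies. ∎
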